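\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\def\w{\widetilde}
\def\wh{\widehat}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\lk}{\mathrm{lk}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{cons}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\begin{document}
\title[On the primeness of moment-angle manifolds]{On the primeness of moment-angle manifolds associated to Gorenstein* complexes}
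\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{moment-angle manifold; Gorenstein* complex; prime manifold; missing face; linking number}
\subjclass[2020]{Primary 57S12, 57Q05; Secondary 13F55, 05E45, 57Q35}
\maketitle

\begin{abstract}
We study when a moment-angle manifold $\ZZ_K$ is a nontrivial connected sum. First we prove that, for a Gorenstein* complex $K$ of any dimension at least two, $\ZZ_K$ is prime unless $K$ has a separating clique or two linked cliques. Next we prove a theorem of Conway--Gordon type for large separating cliques. Then we construct connected summands from embedded spheres. Together these results give a necessary and sufficient combinatorial condition for primeness whenever $K$ is a PL sphere without missing faces of intermediate size. This solves a problem of Fan and Wang for all triangulated $3$-spheres, hence for all simple $4$-polytopes. With at least seven vertices, $\ZZ_K$ is prime exactly when no clique separates $K$ and the linking numbers of the missing triangles have greatest common divisor different from $1$.
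\end{abstract}

\section{Introduction and main results}

Davis and Januszkiewicz \cite{DJ91} attached to each simple polytope a manifold with a torus action, from which all quasitoric manifolds over that polytope arise as quotients. Buchstaber and Panov extended the construction to a space $\ZZ_K$ for each simplicial complex $K$ (see \cite{BP15}). By a theorem of Cai \cite{C17}, $\ZZ_K$ is a closed manifold precisely when $K$ is Gorenstein*, that is, a generalized homology sphere. It is then called a \emph{moment-angle manifold}.

Most of the known explicit descriptions of these manifolds are connected sum decompositions. They have been found for polygons and for truncations of vertices \cite{M79,BM06,CFW20}, and for neighborly spheres of odd dimension \cite{GL13,KP26,MT26}. Kovyrshina and Panov \cite{KP24} listed the $3$-spheres for which $\ZZ_K$ has the cohomology ring of a connected sum of sphere products, and realized this decomposition geometrically in several cases \cite{KP26}.

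Much less is known in the opposite direction. A closed manifold is \emph{prime} if, whenever it is homeomorphic to $M_1\#M_2$, one of the $M_i$ is homeomorphic to a sphere. Fan and Wang \cite[\S6]{FW15} proved that $\ZZ_K$ is prime when $K$ is a flag $2$-sphere. They posed the problem of finding a necessary and sufficient condition for primeness when $\dim K\geq3$. That problem is the subject of this paper.

Throughout, $K$ is a Gorenstein* complex of dimension $n-1\geq2$ with vertex set $[m]$. A \emph{clique} is a set of pairwise adjacent vertices; it need not be a face. A clique is \emph{separating} if deleting it disconnects $K$. Two disjoint cliques are \emph{linked mod $p$} if the full subcomplexes on them carry mod $p$ cycles with nonzero linking number. The paper is arranged as follows.

\S\ref{sec:pre} fixes the notation and shows that a connected sum decomposition of $\ZZ_K$ splits a certain module over the face ring. In \S\ref{sec:obs} we study the endomorphisms of this module and obtain an obstruction that is valid in every dimension.

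\begin{thm}[Theorem \ref{thm:obs}]\label{thm:a}
If $\ZZ_K$ is not prime, then $K$ has a separating clique, or two disjoint cliques of $K$ are linked mod some prime.
\end{thm}

The proof works with cochains, whereas \cite{FW15} works with the cohomology ring. Its model is Stallings' theory of ends of groups \cite{St68}, together with the description of the ends of a Coxeter group by separating cliques \cite[Chapter 8]{D08}.

We say that $K$ satisfies the \emph{gap condition} if every missing face has either exactly $2$ or at least $n/2+1$ vertices. This holds automatically when $\dim K\leq3$. Let $\ell(K)$ be the greatest common divisor of the linking numbers of all pairs of disjoint missing faces with $n/2+1$ vertices. We put $\ell(K)=0$ if there is no such pair, and in particular if $n$ is odd. In \S\ref{sec:CG} we prove the following result of Conway--Gordon type.

\begin{thm}[Theorem \ref{thm:CG}]
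Let $K$ be a PL sphere satisfying the gap condition. If $K$ has a separating clique with at least $n+2$ vertices, then $\ell(K)=1$.
\end{thm}

In \S\ref{sec:sum} we use small separating cliques and linked missing faces to construct embedded spheres in $\ZZ_K$, and from them connected summands. In \S\ref{sec:crit} we combine these results into the main theorem.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:c}
Let $K$ be a PL $(n-1)$-sphere with $m\geq n+3$ vertices that satisfies the gap condition. Then $\ZZ_K$ is prime if and only if $K$ has no separating clique and $\ell(K)\neq1$. If $\ZZ_K$ is not prime, it has a connected summand with the homology of a product of two spheres.
\end{thm}

For $m\leq n+2$ the manifold $\ZZ_K$ is a sphere or a product of two spheres, and is prime. So we obtain a complete solution of the problem in its first open dimension.

\begin{thm}[Corollary \ref{cor:3}]
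Let $K$ be a triangulated $3$-sphere with at least $7$ vertices. Then $\ZZ_K$ is prime if and only if $K$ has no separating clique and the linking numbers of the pairs of disjoint missing triangles have greatest common divisor different from $1$.
\end{thm}

The arithmetic condition is really needed. Every two-component link occurs as the pair of missing triangles of a $3$-sphere, and there $\ZZ_K$ is prime exactly when the linking number is not $\pm1$ (Example \ref{ex:link}). The bound in the gap condition is sharp for every $n\geq5$ (Example \ref{ex:sharp}). For complexes of dimension at least $4$ that violate it, Theorem \ref{thm:a} still applies, but we do not obtain an exact criterion.

\section{Preliminaries}\label{sec:pre}

\subsection{Full subcomplexes and linking numbers}
The letter $\kk$ stands for $\Z$ or a field. For $J\subset[m]$ we write $K_J$ for the full subcomplex on $J$, and $\wh J=[m]\setminus J$. The symbol $\partial\sigma$ denotes both the complex of proper subsets of $\sigma$ and its fundamental cycle. A \emph{missing face} is a set $\sigma\notin K$ with $\partial\sigma\subset K$.

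Alexander duality (see \cite[\S3]{FW15}) gives isomorphisms
\begin{equation}\label{eq:AD}
\w H_i(K_J;\kk)\cong\w H^{n-2-i}(K_{\wh J};\kk),
\end{equation}
where $\w H^{-1}(K_\varnothing;\kk)=\kk$. They define the linking number $\lk(z,z')$ of an $i$-cycle and an $(n-2-i)$-cycle supported on disjoint sets of vertices. By \eqref{eq:AD}, a clique $\tau\neq[m]$ is separating if and only if $\w H^{n-2}(K_\tau;\kk)\neq0$.

For a PL sphere we also need \eqref{eq:AD} on the level of chains. Let $Q$ be the $n$-ball bounded by the dual cell complex of $K$, and let $Q_J$ be the union of the closed cells dual to the vertices in $J$. Then $\w C_i(K_J)=C^{n-1-i}(Q,Q_{\wh J})$, and $K_{\wh J}$ is a deformation retract of $Q_{\wh J}$. Hence \eqref{eq:AD} is induced by a chain of quasi-isomorphisms that is natural in $J$, and
\begin{equation}\label{eq:rel}
H_i(K_I,K_J;\kk)\cong H^{n-1-i}(K_{\wh J},K_{\wh I};\kk)\quad\text{for }J\subset I.
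\end{equation}

\begin{lem}\label{lem:gap}
Suppose $K$ satisfies the gap condition, and let $r=\lceil n/2\rceil$.
\begin{enumerate}[(a)]
\item Let $\tau$ be a nonempty clique. Every subset of $\tau$ with at most $r$ elements is a face, and $\w H_i(K_\tau;\kk)=0$ for $i\leq r-2$. The group $\w H_{r-1}(K_\tau;\kk)$ is spanned by boundaries of missing faces with $r+1$ vertices.
\item There are two disjoint cliques linked mod $p$ if and only if $p\nmid\ell(K)$.
\end{enumerate}
\end{lem}
\begin{proof}
A missing face inside a clique has at least $r+1$ vertices. So $K_\tau$ contains the $(r-1)$-skeleton of the simplex on $\tau$, and (a) follows. Two linked cycles carried by cliques have degrees at least $r-1$ with sum $n-2$. This forces $n=2r$, and both degrees equal $r-1$. Missing faces with $r+1\geq3$ vertices are cliques, so (b) follows from (a).
\end{proof}

\subsection{Homology of moment-angle manifolds}
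For $J\subset[m]$ put $T^J=(S^1)^J$. By definition
\[\ZZ_K=\bigcup_{\sigma\in K}(D^2)^\sigma\times T^{\wh\sigma}.\]
It is a $2$-connected closed topological manifold of dimension $N=m+n$. If $K$ is a PL sphere and $D^2$ is taken to be a square, then it is a PL manifold \cite{BP15,C17}. A complex $L\subset K$ with vertex set $J$ gives a subspace $\ZZ_L\times T^{\wh J}$. We embed $\ZZ_L$ by fixing a point of the torus. For example, $\ZZ_{\partial\sigma}=\partial((D^2)^\sigma)$ is a sphere of dimension $2|\sigma|-1$.

\begin{thm}[{see \cite[\S\S4.5, 4.6]{BP15} and \cite[\S10]{BM06}}]\label{thm:Hochster}
There are isomorphisms
\[H_d(\ZZ_K;\kk)\cong\bigoplus_{|J|+q=d}\w H_{q-1}(K_J;\kk),\]
and similarly in cohomology. Write $[z]_J$ for the class given by a cycle $z$ of $K_J$. For classes of complementary degrees with $J,J'\neq\varnothing,[m]$, the intersection number $[z]_J\cdot[z']_{J'}$ equals $\pm\lk(z,z')$ if $J'=\wh J$, and is zero otherwise.
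\end{thm}

We call $J$ the \emph{multidegree} and $q$ the \emph{level} of a summand. If $z$ is the fundamental cycle of a sphere $L\subset K$ with vertex set $I\subset J$, then $[z]_J$ is represented, up to sign, by $\ZZ_L\times T^{J\setminus I}$.

\subsection{The Koszul complex and connected sums}
Let $R=\kk[v_1,\dots,v_m]/\mathcal I_K$ be the face ring of $K$, and let
\[A=R\otimes\Lambda[u_1,\dots,u_m],\qquad du_i=v_i,\]
be its Koszul complex. Both $u_i$ and $v_i$ have multidegree $e_i\in\Z^m$. The \emph{level} of a monomial is its degree in the $v_i$. A monomial of multidegree $\alpha$ and level $q$ has total degree $|\alpha|+q$. We identify subsets of $[m]$ with squarefree multidegrees. The component $A_J$ is the augmented cochain complex of $K_J$, with $(q-1)$-cochains in level $q$, and $A_\alpha$ is acyclic when $\alpha$ is not squarefree \cite[\S3.2]{BP15}.

Let $A^+=\bigoplus_{\alpha\neq0}A_\alpha$. Let $A'$ be the sum of the $A_\alpha$ for which $\alpha$ is either $[m]$ or not squarefree. Our main object is the complex of $R$-modules
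\[B=A^+/A'=\bigoplus_{\varnothing\neq J\subsetneq[m]}A_J.\]
The cohomology of $A'$ is one copy of $\kk$, in level $n$. The cohomology $H(B)$ is the part of $H^*(\ZZ_K;\kk)$ in degrees strictly between $0$ and $N$. It carries the Poincar\'e pairing $\langle\ ,\ \rangle$, which matches level $q$ with level $n-q$.

A \emph{multigraded endomorphism} of $B$ will mean an endomorphism in the derived category of multigraded $R$-modules. It preserves multidegrees and levels.

\begin{lem}\label{lem:adj}
Let $\kk$ be a field. For every multigraded endomorphism $f$ of $B$ there is a multigraded endomorphism $f^*$ with $\langle fx,y\rangle=\langle x,f^*y\rangle$ on $H(B)$.
\end{lem}
\begin{proof}
Multiply $A_J\otimes A_{\wh J}\to A_{[m]}$ and evaluate on the fundamental class. This defines an $R$-linear chain map from $B$ to a shift of $\mathrm{Hom}_\kk(B,\kk)$. It is a quasi-isomorphism by Poincar\'e duality. Transport the transpose of $f$ along it.
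\end{proof}

In the next lemma only the total degree is retained. We write $M^\circ$ for a manifold $M$ with one point removed.

\begin{lem}\label{lem:split}
Let $\kk=\Z$ and $\ZZ_K=M_1\#M_2$. Then $B\cong B_1\oplus B_2$ in the derived category of differential graded $R$-modules, where $B_i$ is quasi-isomorphic, as a complex of abelian groups, to the reduced cochain complex of $M_i^\circ$.
\end{lem}
\begin{proof}
Let $C$ be the normalized singular cochain algebra of $\ZZ_K$, and let $\bar A=A/(v_i^2,u_iv_i)$. Franz \cite[Theorem 1.1 and its proof]{Fr20} constructs a quasi-isomorphism $C\to\bar A$ of augmented differential graded algebras. So there are two maps of $C$-modules
\[g\colon C^*(\ZZ_K,pt)\to B,\qquad g'\colon C^*(\ZZ_K,pt)\to C^*(\ZZ_K^\circ,pt).\]
Both are isomorphisms on cohomology in degrees below $N$, and both targets have no cohomology in degrees $\geq N$.

The homotopy fibre of $g$ has cohomology $\Z$, in degree $N$. Since $\ZZ_K$ is $2$-connected, this fibre has a semifree resolution with all generators in degrees $\geq N$. Any map from it to $C^*(\ZZ_K^\circ,pt)$ is therefore null. Thus $g'$ factors through $g$ in the derived category, and the resulting map $B\to C^*(\ZZ_K^\circ,pt)$ is an isomorphism.

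Since $\ZZ_K^\circ\simeq M_1^\circ\vee M_2^\circ$, the last module is quasi-isomorphic to the direct sum of the $C$-modules $C^*(M_i^\circ,pt)$. The derived categories of $C$ and $\bar A$ are equivalent, so $B$ splits in that of $\bar A$. Now restrict along $R\to\bar A$.
\end{proof}

\section{An obstruction to connected sum decompositions}\label{sec:obs}

The goal of this section is the following theorem.

\begin{thm}\label{thm:obs}
Suppose that $\ZZ_K$ is not prime and that $K$ has no separating clique.
\begin{enumerate}[(a)]
\item Two disjoint cliques of $K$ are linked mod some prime.
\item If $K$ satisfies the gap condition, then $\ell(K)=1$.
\end{enumerate}
\end{thm}

Let $\kk$ be a field. Let $\PP_J\subset\w H^*(K_J;\kk)$ consist of the classes that restrict to zero on $K_\tau$ for every nonempty clique $\tau\subset J$, and put
\[\PP=\bigoplus_{\varnothing\neq J\subsetneq[m]}\PP_J\subset H(B).\]
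The key step in the proof is the following statement.

\begin{prop}\label{prop:scalar}
If $K$ has no separating clique, then every multigraded endomorphism of $B$ acts on $\PP$ as a scalar.
\end{prop}

To prove it we enlarge the Koszul complex.

\begin{cons}\label{cons:U}
Let $U$ be the $\kk$-algebra with generators $x_1,\dots,x_m$, where $x_i$ has multidegree $e_i$, and relations
\[x_i^2=0,\qquad x_ix_j+x_jx_i=0\quad\text{for the edges }\{i,j\}\text{ of }K.\]
For flag $K$ this is the Koszul dual of $R$ \cite{Fr75}; see \cite{GPTW16} for its role in toric topology.

Call two words equivalent if they differ by interchanges of neighboring letters that are joined by an edge. Call a word reduced if no equivalent word has two equal neighboring letters. One word from each class of reduced words gives a basis of $U$. For a basis word $w$, let $D(w)$ be the set of letters that can be moved to the front. It is a clique. If $i\in D(w)$, then $x_iw=0$. The other basis words are sent by $x_i$, up to sign, to distinct basis words.

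Let $\Lambda$ be the exterior algebra on the $x_i$, and let $\fa$ be the kernel of $U\to\Lambda$. For $Y=U$, $\Lambda$ or $\fa$, let $Y^\vee$ be the graded dual, with $Y_\alpha^\vee$ placed in multidegree $\alpha$ and level $0$. Following Priddy \cite{P70}, form the complex of free $R$-modules
\[F(Y)=R\otimes Y^\vee,\qquad d(a\otimes\xi)=\sum_iv_ia\otimes\xi x_i,\]
where $(\xi x_i)(y)=\xi(x_iy)$. We identify $F(\Lambda)$ with $A$. There is an exact sequence
\[0\to A\to F(U)\to F(\fa)\to0.\]
Since $\fa_0=0$, its connecting morphism takes values in $A^+$. Composing with $A^+\to B$ gives a morphism $\mu\colon F(\fa)\to B$ in the derived category, which raises the level by one.
\end{cons}

\begin{lem}\label{lem:image}
The image of $\mu$ in cohomology is $\PP$.
\end{lem}
\begin{proof}
In multidegree $J$ this image is the kernel of $H(A_J)\to H(F(U)_J)$. We compute the dual map.

The complex dual to $F(U)_J$ is spanned by the pairs $(\rho,y)$, where $\rho\in K_J$ and $y\in U_{J\setminus\rho}$. The boundary of $(\rho,y)$ is $\sum_{i\in\rho}(\rho\setminus i,x_iy)$. Let $x_\rho$ be the product of the $x_i$, $i\in\rho$, in increasing order, and send $(\rho,y)$ to $\rho\otimes x_\rho y$. The letters of $\rho$ anticommute, so up to a sign in each degree this identifies the dual complex with
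\[\bigoplus_w\w C_*(K_{D(w)})\otimes w,\]
where $w$ runs over the basis words of multidegree $J$. The map to the dual $\w C_*(K_J)$ of $A_J$ is, on each summand, the inclusion up to sign.

Every clique $\tau\subset J$ lies in some $D(w)$: take a word that begins with the letters of $\tau$. So the image in $\w H_*(K_J)$ is spanned by the cycles carried by cliques. Its annihilator is $\PP_J$.
\end{proof}

\begin{lem}\label{lem:ends}
If $K$ has no separating clique, then the complex $R\otimes U$, with differential $\sum_iv_i\otimes x_i$, is exact in level $1$.
\end{lem}
\begin{proof}
An element $\sum_iv_i\otimes y_i$ is a cocycle exactly when $x_iy_i=0$ for all $i$ and $x_iy_j+x_jy_i=0$ for all edges $\{i,j\}$. The first condition lets us write
\[y_i=x_i\sum_{w:\ i\notin D(w)}c_i(w)\,w,\qquad c_i(w)\in\kk.\]
For an edge $\{i,j\}$, the element $x_ix_j$ kills the basis words $w$ with $i\in D(w)$ or $j\in D(w)$. It sends the others to distinct basis words, up to sign. So the second condition says that $c_i(w)=c_j(w)$ whenever $i$ and $j$ are adjacent and lie outside $D(w)$.

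The clique $D(w)$ does not separate, so $c_i(w)=c(w)$ is independent of $i\notin D(w)$. With $y=\sum_wc(w)w$ we get $y_i=x_iy$ for all $i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:scalar}]
Let $L$ be one of $A$, $A^+$, $A'$, $B$. Let $\EE^q(Y,L)$ be the space of morphisms $F(Y)\to L$ in the multigraded derived category that raise the level by $q$. Since $F(Y)$ is a complex of free modules, bounded on the right, $\EE^q(Y,L)$ is the cohomology in level $q$ of
\[\bigoplus_\alpha L_\alpha\otimes Y_\alpha,\qquad\text{with differential}\quad d_L\otimes1\pm\sum_iv_i\otimes x_i.\]
This complex is finite dimensional in each level. Filtering it by $|\alpha|$ gives
\begin{equation}\label{eq:bound}
\dim\EE^q(Y,L)\leq\sum_\alpha\dim H^q(L_\alpha)\cdot\dim Y_\alpha,
\end{equation}
where $H^q$ denotes the cohomology in level $q$.

By \eqref{eq:bound}, $\EE^0(\Lambda,A)$ is spanned by the identity of $A$. Next, $A$ has a finite filtration by exterior degree, whose quotients are sums of shifted copies of $R$. So $\EE^1(U,A)=0$ by Lemma \ref{lem:ends}. The exact sequence
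\[\EE^0(\Lambda,A)\to\EE^1(\fa,A)\to\EE^1(U,A)\]
shows that $\EE^1(\fa,A)$ is spanned by the connecting morphism. Since $\fa_0=0$, we have $\EE^1(\fa,A^+)=\EE^1(\fa,A)$. Finally, $A'$ has cohomology only in level $n\geq3$, so \eqref{eq:bound} gives $\EE^1(\fa,A')=\EE^2(\fa,A')=0$. Therefore $\EE^1(\fa,B)$ is spanned by $\mu$.

For a multigraded endomorphism $f$ of $B$ it follows that $f\mu=\lambda\mu$ for some $\lambda\in\kk$. By Lemma \ref{lem:image}, $f$ acts on $\PP$ as $\lambda$.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{thm:obs}]
Write $\ZZ_K=M_1\#M_2$, where neither summand is a sphere. Both summands are simply connected, so by the generalized Poincar\'e conjecture neither is a homology sphere. In particular $\ZZ_K$ is not a sphere, and $K$ has a missing face $\sigma\neq[m]$.

If all vertices of $K$ are adjacent, then $\sigma$ and $\wh\sigma$ are cliques. By \eqref{eq:AD} they are linked mod every prime, and we are done by Lemma \ref{lem:gap}(b). So assume that $K$ has two nonadjacent vertices.

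The face $\sigma$ gives a rational homology class of degree strictly between $0$ and $N$. Hence one summand is not a rational homology sphere. So there is a prime $p$ such that neither summand is a mod $p$ homology sphere. Let $p$ be any such prime, and put $H=H(B\otimes\F_p)$, where $B$ is taken over $\Z$.

\emph{Step 1: a homogeneous idempotent.} Let $E\subset\mathrm{End}_{\F_p}(H)$ be the algebra of maps induced by the endomorphisms of $B$ in the derived category of differential graded $R$-modules. Such an endomorphism is represented by a map of total degree zero from a multigraded free resolution of $B$ to $B$. Its homogeneous components with respect to the multidegree are again maps of differential graded modules. Hence $E$ is a finite dimensional $\Z^m$-graded algebra, and its elements of degree $0$ are induced by multigraded endomorphisms.

Lemma \ref{lem:split} gives an idempotent $e\in E$ with image $\w H^*(M_1^\circ;\F_p)$ and kernel $\w H^*(M_2^\circ;\F_p)$. So $e\neq0,1$. By Lemma \ref{lem:graded} in the appendix, $e$ is conjugate in $E$ to an idempotent $\varepsilon$ of degree $0$.

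\emph{Step 2: the position of $\varepsilon H$.} The space $\PP$ contains all classes of level $1$, because cliques are connected. It contains all classes of level $n-1$, because no clique separates. These two levels are nonzero and dual to each other.

By Proposition \ref{prop:scalar}, $\varepsilon$ acts on $\PP$ as $0$ or $1$. Interchanging $M_1$ and $M_2$ if necessary, we may assume $\varepsilon\PP=0$. By Lemma \ref{lem:adj}, the adjoint $\varepsilon^*$ also acts on $\PP$ as a scalar. Pairing level $1$ with level $n-1$ shows that this scalar is $0$. Therefore
\begin{equation}\label{eq:position}
0\neq\varepsilon H\subset\PP^\perp,\qquad\varepsilon H\cap\PP=0.
\end{equation}

\emph{Step 3: proof of (a).} Let $\CC$ be the span of the mod $p$ classes $[z]_J$, where $\varnothing\neq J\subsetneq[m]$ and $z$ is carried by a clique contained in $J$. Then $\PP$ is the annihilator of $\CC$, and Poincar\'e duality takes $\PP^\perp$ onto $\CC$. By \eqref{eq:position}, some element of $\PP^\perp$ does not annihilate $\CC$. So the intersection form is nonzero on $\CC$. By Theorem \ref{thm:Hochster}, two disjoint cliques are linked mod $p$.

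\emph{Step 4: proof of (b).} Assume the gap condition. By Lemma \ref{lem:gap}(a), $\PP$ contains all classes of level less than $n/2$. Since $\varepsilon$ preserves levels, \eqref{eq:position} shows that $\varepsilon H$ lies in level exactly $n/2$.

The elements of $E$ come from integral chain maps, so they act on the Bockstein spectral sequence of $B$. Its limit is $(H(B)/\mathrm{torsion})\otimes\F_p$, and its differentials raise the level by one. The direct summand cut out by $\varepsilon$ lies in a single level, so all its differentials vanish. Thus $\varepsilon$ is nonzero on the limit. So is $1-\varepsilon$, because the classes of level $1$ are reductions of the free groups $\w H^0(K_J;\Z)$ and survive to the limit.

By conjugacy, $e$ and $1-e$ are nonzero on the limit. This means that neither $M_i$ is a rational homology sphere. Hence neither is a mod $p'$ homology sphere for any prime $p'$, and Steps 1--3 apply to every prime. By Lemma \ref{lem:gap}(b), no prime divides $\ell(K)$.
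\end{proof}

\begin{cor}
If $K$ has no separating clique, and any two missing faces with at least three vertices meet, then $\ZZ_K$ is prime.
\end{cor}
\begin{proof}
A clique that carries reduced homology is not a face. So it contains a missing face, and this has at least three vertices.
\end{proof}

In a flag complex every clique is a face, and a face does not separate. So the corollary includes the assertion about primeness in the conjecture of \cite[\S6]{FW15}. We do not address the assertion of that conjecture about the cohomology ring.

\section{Separating cliques and linked missing faces}\label{sec:CG}

Conway and Gordon \cite{CG83} and Sachs \cite{S83} showed that every embedding of the complete graph on six vertices in $S^3$ contains two triangles with odd linking number. In general nothing more can be said: any odd integer can be the only nonzero linking number \cite{KS20}. We show that a separating clique is more constrained.

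\begin{thm}\label{thm:CG}
Let $K$ be a PL sphere satisfying the gap condition. If $K$ has a separating clique $\tau$ with $|\tau|\geq n+2$, then $\ell(K)=1$. In particular $n$ is even.
\end{thm}

For the rest of this section $K$ and $\tau$ are as in the theorem, and $r=\lceil n/2\rceil$. Suppose, for a contradiction, that a prime $p$ divides $\ell(K)$. All coefficients will be in $\F_p$.

By a \emph{diagram} we mean a functor from the poset of subsets of $\tau$ to finite dimensional vector spaces. Diagrams are the finite dimensional modules over a finite dimensional algebra, so the Krull--Schmidt theorem holds in their bounded derived category. Consider the complexes of diagrams
\[X(I)=\w C_*(K_I),\qquad\Delta(I)=\w C_*(2^I),\qquad Y(I)=\w C_*(K_{I\cup\wh\tau}),\]
where $2^I$ is the full simplex on $I$. The first two are complexes of projective diagrams, with one generator for each face of $K_\tau$ and of $2^\tau$ respectively.

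\begin{lem}\label{lem:null}
The inclusion $X\to Y$ is null-homotopic.
\end{lem}
\begin{proof}
We first extend the inclusion to a chain map $\varphi\colon\Delta\to Y$. We need chains $\varphi(I)\in\w C_{|I|-1}(K_{I\cup\wh\tau})$ with $\partial\varphi(I)=\varphi(\partial I)$, and with $\varphi(I)=I$ for $I\in K$. We argue by induction on $|I|$. For $I\notin K$, the obstruction is the class of $\varphi(\partial I)$ in
\[\w H_{|I|-2}(K_{I\cup\wh\tau})\cong\w H^{n-|I|}(K_{\tau\setminus I}).\]
If $I=\tau$, this group is zero because $|\tau|\geq n+2$. If $I\neq\tau$, then $|I|\geq r+1$, and by Lemma \ref{lem:gap}(a) the group is zero unless $n=2r$ and $|I|=r+1$. In that case $I$ is a missing face and $\varphi(\partial I)=\partial I$. The obstruction is then given by the linking numbers of $\partial I$ with the boundaries of missing faces with $r+1$ vertices in $\tau\setminus I$. These vanish because $p\mid\ell(K)$. So $\varphi$ exists.

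It remains to see that the complex $\mathrm{Hom}(\Delta,Y)$ is acyclic. It has a basis of pairs $(I,\rho)$ with $\rho\in K$ and $\rho\cap\tau\subset I\subset\tau$. Filter it by $|\rho|$. For a fixed $\rho$, what remains is a shift of the augmented cochain complex of the simplex on $\tau\setminus\rho$. This set is nonempty because $|\tau|>n$, so the complex is acyclic. Hence $\varphi$ is null-homotopic, and so is its restriction to $X$.
\end{proof}

\begin{lem}\label{lem:indec}
$X$ and $Y$ are indecomposable in the derived category.
\end{lem}
\begin{proof}
A chain map $X\to X$ sends each face $\sigma$ to a chain of the same dimension in $K_\sigma$, that is, to a multiple $c_\sigma\sigma$. Commuting with $\partial$ forces $c_\sigma=c_\varnothing$ for all $\sigma$. Since $X(\varnothing)$ is not acyclic, $\mathrm{End}(X)=\F_p$.

By the natural form of \eqref{eq:AD}, $Y$ is isomorphic to a shift of $I\mapsto X(\tau\setminus I)^\vee$. This operation is a duality of the derived category, so $\mathrm{End}(Y)=\F_p$ too.
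\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CG}]
For the vertex set $V$ of a component of $K_{\wh\tau}$, put $Y_V(I)=C_*(K_{I\cup V},K_I)$. A face of $K$ that is not contained in $\tau$ meets exactly one such $V$. Together with Lemma \ref{lem:null}, this gives
\[\bigoplus_VY_V=Y/X\cong Y\oplus X[1].\]
There are at least two components. Each $Y_V$ is nonzero in the derived category, since $Y_V(\varnothing)=C_*(K_V)$. By Lemma \ref{lem:indec} and the Krull--Schmidt theorem, $Y_V\cong X[1]$ for some $V$.

By excision and \eqref{eq:rel},
\[H_j(K_{I\cup V},K_I)\cong H_j(K_{I\cup\wh\tau},K_{I\cup(\wh\tau\setminus V)})\cong H^{n-1-j}(K_{(\tau\setminus I)\cup V},K_{\tau\setminus I}).\]
Substituting $X[1]$ for $Y_V$ on both sides, we obtain
\[\w H_{j-1}(K_I)\cong\w H^{n-2-j}(K_{\tau\setminus I})\quad\text{for all }I\subset\tau\text{ and all }j.\]
Since $\tau\notin K$, we may take for $I$ a missing face, and $j=|I|-1$. Then $\w H^{n-1-|I|}(K_{\tau\setminus I})\neq0$, where $n-1-|I|\leq n-r-2\leq r-2$. By Lemma \ref{lem:gap}(a), this forces $\tau\setminus I=\varnothing$ and $n-1-|I|=-1$. So $|\tau|=n$, a contradiction.
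\end{proof}

\section{Embedded spheres and connected summands}\label{sec:sum}

In this section $K$ is a PL sphere with $m\geq n+3$ vertices, and we work in the PL category with integer coefficients. We prove the following result.

\begin{thm}\label{thm:sum}
Suppose that one of the following holds.
\begin{enumerate}[(a)]
\item $\ell(K)=1$.
\item $K$ satisfies the gap condition and has a separating clique with at most $n+1$ vertices.
\end{enumerate}
Then $\ZZ_K=M_1\#M_2$, where $M_1$ has the homology of a product of two spheres and $M_2$ is not a sphere.
\end{thm}

\begin{lem}\label{lem:plumb}
Let $x\in H_a(\ZZ_K)$ and $y\in H_b(\ZZ_K)$ be represented by embedded spheres, where $a+b=N$ and $a,b\geq3$. Suppose $x\cdot y=\pm1$, and if $a=b$ suppose also $x\cdot x=0$. Then the conclusion of Theorem \ref{thm:sum} holds.
\end{lem}
\begin{proof}
By the Whitney lemma \cite[Theorem 5.12]{RS72}, we may assume that the two spheres meet transversally in one point. A regular neighborhood of their union has the homotopy type of $S^a\vee S^b$ and a unimodular intersection form. So its boundary is a homology sphere. The boundary is simply connected because both spheres have codimension at least $3$. As $N-1\geq5$, it is a PL sphere. Thus $\ZZ_K=M_1\#M_2$, and $M_1$ has the homology of $S^a\times S^b$.

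If $M_2$ were a sphere, $H_*(\ZZ_K)$ would have rank $4$. Take a missing face $\sigma$. The multidegrees $\varnothing$, $\sigma$, $\wh\sigma$, $[m]$ then account for all the homology. Every missing face carries a homology class, and $\wh\sigma$ is not a face. So $\sigma$ and $\wh\sigma$ are the only missing faces. Then $K=\partial\sigma*\partial\wh\sigma$ and $m=n+2$, which is excluded.
\end{proof}

To produce embedded spheres we use an ambient form of the gyration operation. Replacing products of spheres and tori by embedded spheres is the method of Gitler and L\'opez de Medrano \cite{GL13}. It is also applied to missing faces in \cite{KP26}.

\begin{lem}\label{lem:spin}
Let $\sigma$ be a set of $s\geq2$ vertices with $\partial\sigma\subset K$.
\begin{enumerate}[(a)]
\item Let $\sigma\subset J$, and let $W\subset\wh J$ with $|W|\geq s-1$. Then $[\partial\sigma]_J$ is represented by a sphere embedded in $\ZZ_{K_J}\times T^W$.
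\item Let $\rho$ be a nonempty face disjoint from $\sigma$, with $\partial\rho*\partial\sigma\subset K$ and $|\rho|+s=n+1$. Then $[\partial\rho*\partial\sigma]_{\rho\cup\sigma}$ is represented by a sphere embedded in $\ZZ_K$.
\end{enumerate}
\end{lem}
\begin{proof}
Both parts use one operation. Let $S$ be an embedded $d$-sphere in the coordinates outside a set $\rho$, let $D\subset S$ be a $d$-ball, and put $G=(D^2)^\rho$. Suppose that $S\times\partial G$ and $D\times G$ lie in $\ZZ_K$. Then
\begin{equation}\label{eq:spin}
S'=\partial\big((S\setminus\mathrm{int}\,D)\times G\big)=(S\setminus\mathrm{int}\,D)\times\partial G\ \cup\ \partial D\times G
\end{equation}
is a sphere embedded in $\ZZ_K$. It is homologous to $S\times\partial G$, because the difference bounds $D\times G$.

(a) The connected manifold $\ZZ_{\partial\sigma}\times T^W$ contains the sphere $S=\ZZ_{\partial\sigma}$, of dimension $2s-1$. It also contains the torus $T^{\sigma\cup W}$, of dimension at least $2s-1$. Two sufficiently small locally flat balls of the same dimension in a connected manifold are ambient isotopic. So after an isotopy $S$ contains a $(2s-1)$-ball that lies in this torus.

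For $j\in J\setminus\sigma$, apply \eqref{eq:spin} with $\rho=\{j\}$, taking for $D$ one half of that ball. The new sphere contains the product of the other half with $S^1$. So it again contains a ball of its own dimension inside a coordinate torus, and we can repeat the step for every $j\in J\setminus\sigma$. The final sphere lies in $\ZZ_{K_J}\times T^W$ and is homologous to $\ZZ_{\partial\sigma}\times T^{J\setminus\sigma}$.

(b) Put $W=[m]\setminus(\rho\cup\sigma)$. A facet of $K$ that contains $\rho$ has $s-1$ further vertices. Let $\eta$ be the set of those that lie in $\sigma$. Then $\eta\neq\sigma$, $\rho\cup\eta\in K$ and $|\eta|+|W|\geq s-1$. So the subspace
\[(D^2)^\eta\times T^{\sigma\setminus\eta}\times T^W\subset\ZZ_{\partial\sigma}\times T^W\]
has dimension at least $2s-1$, and its product with $G$ lies in $\ZZ_K$. Isotope $S=\ZZ_{\partial\sigma}$ inside $\ZZ_{\partial\sigma}\times T^W$ until it contains a $(2s-1)$-ball $D$ in this subspace. Since $\partial\rho*\partial\sigma\subset K$, we still have $S\times\partial G\subset\ZZ_K$. Now apply \eqref{eq:spin}.
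\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
(a) Write $n=2r$ and fix a vertex $v$. Consider the sets $J$ with $v\notin J$ and $|\wh J|=r+2$. Let $\mathcal X\subset H_{m-2}(\ZZ_K)$ be spanned by the classes $[\partial\sigma]_J$, and let $\mathcal Y\subset H_{2r+2}(\ZZ_K)$ be spanned by the classes $[\partial\sigma']_{\wh J}$. Here $\sigma\subset J$ and $\sigma'\subset\wh J$ are missing faces with $r+1$ vertices.

Given two disjoint missing faces of this size, name them so that $v\notin\sigma$. Since $m\geq2r+3$, we can choose $\wh J$ to contain $\sigma'\cup\{v\}$ and to miss $\sigma$. So every linking number in the definition of $\ell(K)$ occurs, up to sign, as a value of the intersection pairing $\mathcal X\times\mathcal Y\to\Z$. These values generate $\Z$. By the Smith normal form there are $x\in\mathcal X$ and $y\in\mathcal Y$ with $x\cdot y=1$.

Apply Lemma \ref{lem:spin}(a) with $W=\wh J\setminus\{v\}$. Each spanning class of $\mathcal X$ is represented by an embedded sphere on which the $v$-th coordinate is a constant in $S^1$. Choosing different constants makes any finite number of these spheres disjoint. Their connected sum along arcs represents $x$. If $m-2=2r+2$, then $x\cdot x=0$, because no multidegree in $\mathcal X$ contains $v$.

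The class $y$ is spherical by Lemma \ref{lem:spin}(a) with $W=J$. Irwin's theorem \cite{I65} says that a map from $S^b$ to a PL $N$-manifold is homotopic to an embedding, provided $N-b\geq3$ and the manifold is $(2b-N+1)$-connected. Here $b=2r+2$, so $N-b=m-2\geq3$ and $2b-N+1=2r+5-m\leq2$. Thus $y$ is represented by an embedded sphere, and Lemma \ref{lem:plumb} applies.

(b) Let $\tau$ be the separating clique. Then $\w H_{n-2}(K_\tau)\neq0$, so $|\tau|$ is $n$ or $n+1$. We claim that $K_\tau$ contains an $(n-2)$-sphere $L$ that is nonzero in its homology, and such that $y=[L]_\tau$ is represented by an embedded sphere.

If $|\tau|=n$, then $K_\tau=\partial\tau$. We take $L=\partial\tau$ and the sphere $\ZZ_{\partial\tau}$.

If $|\tau|=n+1$, let $z$ be an $(n-2)$-cycle of $K_\tau$ that does not bound. Orient the simplices $\tau_i=\tau\setminus i$ so that their sum is $\partial\tau$. In the full simplex on $\tau$ we can write $z=\sum_ia_i\partial\tau_i$. The coefficient of $\tau\setminus\{i,j\}$ in $z$ is $\pm(a_i-a_j)$. Hence, for each level set $\rho$ of the function $i\mapsto a_i$, the complex $\partial\rho*\partial(\tau\setminus\rho)$ lies in $K_\tau$. Moreover $z$ is an integer combination of the fundamental cycles of these complexes. One of them, $L=\partial\rho*\partial\sigma$ with $\tau=\rho\sqcup\sigma$, does not bound. Name the parts so that $|\rho|\leq|\sigma|$. Then $|\rho|\leq\lceil n/2\rceil$, so $\rho\in K$ by Lemma \ref{lem:gap}(a). Lemma \ref{lem:spin}(b) now proves the claim.

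By \eqref{eq:AD}, there are vertices $i,j\notin\tau$ with $\lk(L,\partial\{i,j\})\neq0$. Since $L$ is an embedded sphere of codimension one, this number is $\pm1$. By Lemma \ref{lem:spin}(a), with $W=\tau$, the class $x=[\partial\{i,j\}]_{\wh\tau}$ is represented by an embedded sphere. The classes $x$ and $y$ have degrees $|\wh\tau|+1\geq3$ and $|\tau|+n-1\geq3$. By Theorem \ref{thm:Hochster}, $x\cdot y=\pm1$, and $x\cdot x=0$ if the degrees are equal. Lemma \ref{lem:plumb} applies again.
\end{proof}

\section{A criterion for $\ZZ_K$ to be prime}\label{sec:crit}

\begin{thm}\label{thm:main}
Let $K$ be a PL $(n-1)$-sphere with $m\geq n+3$ vertices that satisfies the gap condition. The following are equivalent.
\begin{enumerate}[(i)]
\item $\ZZ_K$ is not prime.
\item $K$ has a separating clique, or $\ell(K)=1$.
\item $K$ has a separating clique with at most $n+1$ vertices, or $\ell(K)=1$.
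\item $\ZZ_K=M_1\#M_2$, where $M_1$ has the homology of a product of two spheres and $M_2$ is not a sphere.
\end{enumerate}
\end{thm}
\begin{proof}
The implications (i)$\Rightarrow$(ii), (ii)$\Rightarrow$(iii) and (iii)$\Rightarrow$(iv) are Theorems \ref{thm:obs}(b), \ref{thm:CG} and \ref{thm:sum} respectively. The implication (iv)$\Rightarrow$(i) is clear.
\end{proof}

For $n=3$ this says that, when $m\geq6$, the manifold $\ZZ_K$ is prime exactly when $K$ is flag, in agreement with \cite[\S6]{FW15}. Every triangulated $3$-sphere is PL and satisfies the gap condition, so for $n=4$ we get the following.

\begin{cor}\label{cor:3}
Let $K$ be a triangulated $3$-sphere with at least $7$ vertices. Then $\ZZ_K$ is prime if and only if $K$ has no separating clique and the linking numbers of the pairs of disjoint missing triangles have greatest common divisor different from $1$.
\end{cor}

\begin{rem}
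Condition (iii) involves only subsets of bounded size and linear algebra over $\Z$. So the primeness of the moment-angle manifold of a given $3$-sphere can be decided in time polynomial in $m$.
\end{rem}

\begin{exmp}\label{ex:link}
Take any two-component link in $S^3$. Triangulate disjoint solid torus neighborhoods of its components so that each core is a $3$-cycle in the interior. Extend this to a triangulation of $S^3$. The link is then a full subcomplex $L$. Let $K$ be obtained by stellar subdivision of all simplices not in $L$, in order of decreasing dimension.

A clique of $K$ that contains a vertex outside $L$ is a face. Hence the only cliques that are not faces are the two components of $L$. No clique carries homology in degree $2$, so no clique separates. By Corollary \ref{cor:3}, $\ZZ_K$ is prime if and only if the linking number of the link is different from $\pm1$.
\end{exmp}

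\begin{exmp}\label{ex:sharp}
Let $n\geq5$ and $K=S^0*\partial\sigma*\partial\sigma'$, where $|\sigma|=\lceil n/2\rceil$ and $|\sigma'|=\lfloor n/2\rfloor+1$. Then $m=n+3$, and every missing face has $2$ or at least $\lceil n/2\rceil$ vertices. So the gap condition fails by one vertex. The set $\sigma\cup\sigma'$ is a separating clique.

Nevertheless $\ZZ_K$, a product of three odd dimensional spheres, is prime. In any decomposition, one summand carries three classes of odd degree with nonzero product. That summand has total Betti number at least $8$. Since the homology of $\ZZ_K$ is free of rank $8$, the other summand is a homotopy sphere. Thus the bound in Theorem \ref{thm:main} cannot be lowered.
\end{exmp}

The first case not covered by Theorem \ref{thm:main} is the following.

\begin{prob}
Find a necessary and sufficient condition for $\ZZ_K$ to be prime when $K$ is a $4$-sphere with missing triangles.
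\end{prob}

\section*{Appendix}
\setcounter{section}{1}
\setcounter{subsection}{0}
\setcounter{thm}{0}
\renewcommand{\thesection}{\Alph{section}}

\subsection{Idempotents in graded algebras}
The following fact is essentially due to Gordon and Green \cite{GG82}, who treat gradings by $\Z$. We include a proof for $\Z^m$.

\begin{lem}\label{lem:graded}
Let $E$ be a finite dimensional $\Z^m$-graded algebra over a field. Every idempotent of $E$ is conjugate to an idempotent of degree $0$.
\end{lem}
\begin{proof}
Write $1=\sum_i\varepsilon_i$, where the $\varepsilon_i$ are primitive orthogonal idempotents of the subalgebra $E_0$. The algebra $E'=\varepsilon_iE\varepsilon_i$ is graded, and its part of degree $0$ is local.

Homogeneous elements of nonzero degree are nilpotent, because $E'$ is finite dimensional. So all homogeneous nonunits of $E'$ are nilpotent. They span a two-sided ideal, since a product with a nonunit factor is a nonunit. By Wedderburn's theorem, a finite dimensional algebra spanned by nilpotent elements is nilpotent. Hence this ideal is nilpotent. The quotient by it is the residue division algebra of $E'_0$. So $E'$ is local, and each module $\varepsilon_iE$ is indecomposable.

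Let $e\in E$ be an idempotent. By the Krull--Schmidt theorem there is a set $S$ of indices with
\[eE\cong\bigoplus_{i\in S}\varepsilon_iE,\qquad(1-e)E\cong\bigoplus_{i\notin S}\varepsilon_iE.\]
The sum of these two isomorphisms is left multiplication by a unit, and this unit conjugates $e$ to $\sum_{i\in S}\varepsilon_i$.
\end{proof}

\end{document}
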